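\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Jac}{\mathtt{Jac}}
\newcommand{\MF}{\mathtt{MF}}
\newcommand{\fp}{\mathtt{mod}\,}
\newcommand{\qgr}{\mathtt{qgr}\,}
\newcommand{\Perf}{\mathtt{Perf}\,}

\title{Coherence of the noncommutative mirrors of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt embedded wrapped Fukaya categories of punctured surfaces in categories of matrix factorizations over Jacobi algebras of consistent dimer models. For a dimer on a torus the Jacobi algebra is Noetherian and resolves a toric threefold. In higher genus it is not Noetherian. We prove that the Jacobi algebra of every zigzag consistent dimer is coherent, and stays so after adjoining commuting variables. It follows that in every genus its matrix factorizations form the category of singularities of a noncommutative hypersurface. It also follows that dimers give noncommutative projective surfaces, analogous to toric surfaces, in which a hyperbolic surface group replaces the character lattice.
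\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry \cite{Kon} describes Fukaya categories in terms of coherent sheaves. For a punctured sphere the mirror is a toric threefold with a potential, and the wrapped Fukaya category is the category of singularities of the zero fibre \cite{AAEKO}.

In \cite{Boc} Bocklandt extended this to other punctured surfaces. He replaced the threefold by the Jacobi algebra $A$ of a consistent dimer model $Q$, and the potential by a central element $\ell$. He proved that if $Q$ has a perfect matching, the wrapped Fukaya category of the surface of the dual dimer embeds in the category $\MF(A,\ell)$ of matrix factorizations.

When $Q$ lies on a torus, $A$ is a noncommutative crepant resolution of a toric singularity \cite{Bro,Cons,IU}, and one recovers the commutative picture. When $Q$ lies on a surface of higher genus, $A$ is still $3$-Calabi-Yau \cite{Dav}, but it is not Noetherian. Bocklandt points out that his theorem then has no commutative counterpart. It is not even clear that such a mirror has an abelian category of coherent sheaves, or that its zero fibre has a category of singularities.

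What these constructions require is \emph{coherence}: finitely generated one-sided ideals should be finitely presented \cite{Pol,MM}. Coherence is hard to establish for Calabi-Yau algebras that are not Noetherian. Piontkovski proved graded coherence for connected graded regular algebras of dimension $2$ \cite{Pio}. His criterion needs a Noetherian quotient by an ideal that is a free module, and it also covers some algebras of dimension $3$ \cite{Smi}. Herschend, Iyama and Oppermann raised the question of graded coherence for higher preprojective algebras \cite{HIO}, a class that contains many dimer algebras \cite{AIR}.

Our main result (theorem \ref{main}) is that \emph{the Jacobi algebra of every zigzag consistent dimer model, on a surface of any genus, is left and right coherent}. The same holds after tensoring with any commutative Noetherian $\C$-algebra. We need neither a grading nor a perfect matching. As a consequence $\MF(A,\ell)$ is always the category of singularities of $A/(\ell)$, and the question of \cite{HIO} has a positive answer for dimers.

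The simplest new case is the genus $2$ dimer with one vertex in \cite{Boc}. Its Jacobi algebra is the free algebra on $a,b,c,d,x$ modulo the cyclic derivatives of $abxcd-baxdc$. This algebra has exponential growth, yet its finitely presented modules form an abelian category.

The proof cuts the surface along a closed curve. For group algebras such arguments go back to Waldhausen \cite{Wal} and \AA berg \cite{Abe}, who treat amalgams over a Noetherian ring under a freeness or flatness assumption. For a dimer the algebra of paths along a curve need not be Noetherian, and the algebras on the two sides need not be flat over it. We deal with the first problem by straightening the curve with mutations, using results of D.~Thurston \cite{Thu}. We deal with the second by adjoining formal least common multiples of paths and folding in the manner of Stallings \cite{Sta}. Bocklandt's computation of the morphisms between his matrix factorizations, combined with hyperbolic geometry, shows that finitely many such multiples suffice up to translation. We do not address the separate question of whether his factorizations generate $\MF(A,\ell)$.

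The paper is organized as follows. We first turn a consistent dimer into a partially ordered set and prove two finiteness properties of this order. We then develop folding along a tree and apply it twice to prove the theorem. We close with the geometric consequences and a family of examples. The straightening of curves is deferred to an appendix.

\section{Dimers and their path orders}

\subsection{Dimers}
A \emph{dimer model} is a finite quiver $Q$ embedded in a closed oriented surface $\Sigma$, which it cuts into discs bounded by oriented cycles of length at least $3$. The discs are the \emph{faces}. They are called positive or negative according to the orientation of their boundary. Paths are composed from right to left.

Each arrow $a$ lies in two face cycles $r_+a$ and $r_-a$. The \emph{Jacobi algebra} $A=\Jac(Q)$ is $\C Q$ modulo the relations $r_+=r_-$. All face cycles at a vertex are equal in $A$. Choosing one at each vertex and summing gives a central element $\ell$. We write $\tilde Q$ for the lift of $Q$ to the universal cover.

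\subsection{Consistency}
A \emph{zigzag path} is a bi-infinite path in which pairs of consecutive arrows lie alternately in positive and negative faces. We draw it as an oriented curve, its \emph{strand}, which runs through the midpoints of its arrows and cuts off one corner in each face it visits. The strands divide the surface into \emph{vertex regions}, one around each vertex, and \emph{face regions}, one inside each face. Crossing a strand takes us from one kind of region to the other.

Two zigzag paths pass through each arrow $a$ of $\tilde Q$. Their halves that start with $a$ are the \emph{forward rays} of $a$, and their halves that end with $a$ are its \emph{backward rays}. The dimer is \emph{(zigzag) consistent} if the two forward rays of each arrow meet only in their initial arrow. Equivalently, in the universal cover no strand is closed or crosses itself, and no two strands pass through two crossings in the same order. So the two backward rays of $a$ meet only in $a$, and the opposite dimer is also consistent. Consistency forces $\Sigma$ to have positive genus.

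\begin{theorem}[\cite{Cons}, {\cite[\S2 and \S4]{Dav}}]\label{davison}
Let $Q$ be consistent.
\begin{enumerate}
\item The category of paths in $\tilde Q$ modulo the relations embeds in the groupoid obtained by inverting all arrows. The classes of paths between two given vertices are the distinct elements $\ell^np$, $n\ge 0$, for one \emph{minimal} path $p$.
\item $A$ is $3$-Calabi-Yau, so it has global dimension $3$. The simple module at a vertex $v$ has the standard resolution
\[
0\to Av\to\bigoplus_{h(a)=v}At(a)\to\bigoplus_{t(b)=v}Ah(b)\to Av\to S_v\to 0,
\]
which is homogeneous for the grading by classes of paths. The same holds for right modules.
\end{enumerate}
\end{theorem}

Each arrow $a$ defines a matrix factorization $\ell=a\cdot r_+$. Two consecutive arrows of a zigzag path lie in a face, and the rest of that face is a path leading back. Concatenating these paths on one side of the zigzag path gives an \emph{opposite path}.

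\begin{theorem}[{\cite[\S8.3]{Boc}}]\label{bocklandt}
Let $Q$ be consistent.
\begin{enumerate}
\item Opposite paths are minimal.
\item Let $a,b$ be arrows of $\tilde Q$. Consider the morphism complex between their matrix factorizations that is spanned by the paths from an endpoint of $a$ to an endpoint of $b$. It has nonzero cohomology if and only if $a$ lies on a forward ray of $b$.
\end{enumerate}
\end{theorem}

\subsection{The path order}
From now on $Q$ is consistent. Let $\Pi$ be the set of morphisms in the groupoid of theorem \ref{davison} that start at a fixed vertex, and let $\pi:\Pi\to\tilde Q_0$ give the endpoint. We set $x\le y$ if $y=px$ for a path $p$. This is a partial order, and each fibre of $\pi$ is a chain $\cdots<x<\ell x<\cdots$. Define
\[
\delta(x,y)=\min\{n\in\Z: x\le \ell^ny\}.
\]
Then $x\le y$ if and only if $\delta(x,y)\le 0$. The function $\delta$ satisfies the triangle inequality, and $\delta(\ell x,y)=\delta(x,\ell^{-1}y)=\delta(x,y)+1$.

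Let $\Gamma$ be the group of order automorphisms of $\Pi$ that cover a deck transformation. It is a central extension of $\pi_1(\Sigma)$ by $\langle\ell\rangle\cong\Z$, so it is torsion free. It acts freely on $\Pi$ with quotient $Q_0$. The algebra $A[\ell^{-1}]$ is Morita equivalent to $\C\Gamma$, which shows that $A$ is not Noetherian in genus at least $2$.

\subsection{Modules}
Fix a commutative Noetherian $\C$-algebra $K$ and put $A_K=A\otimes K$. A left $A_K$-module is the same as a $\Gamma$-equivariant functor from $\Pi$ to $K$-modules.

A module is of type $FP_n$ if it has a projective resolution that is finitely generated in degrees at most $n$. A ring is left coherent if and only if all its finitely presented left modules are of type $FP_\infty$. Equivalently, maps between finitely generated projective modules have finitely generated kernels.

\begin{lemma}\label{cover}
Let $Q'\to Q$ be a finite cover. If $\Jac(Q')\otimes K$ is left coherent, so is $A_K$.
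\end{lemma}
\begin{proof}
The cover has the same order $\Pi$, and its group has finite index in $\Gamma$. Restriction to this subgroup is exact, preserves finitely generated projective modules and reflects finite generation.
\end{proof}

\section{Zigzag paths and the path order}

For $x\le x'\le\ell x$ the function
\[
\eps_{x,x'}(y)=\delta(x',y)-\delta(x,y)
\]
takes values in $\{0,1\}$ and depends only on $\pi(y)$. If $x'=ax$ for an arrow $a$, we write $\eps_a$.

\begin{lemma}\label{sector}
The function $\eps_a$ takes different values at the two ends of an arrow $b$ if and only if $b$ lies on a backward ray of $a$.
\end{lemma}
\begin{proof}
Choose $x_1=ax_0$ and $y_1=by_0$ in $\Pi$, and extend them by $x_{i+2}=\ell x_i$ and $y_{j+2}=\ell y_j$. The complex of theorem \ref{bocklandt} has as a basis the pairs $(i,j)$ with $x_i\le y_j$, modulo $(2,2)$. Its differential is $d(i,j)=\pm(i-1,j)\pm(i,j+1)$. We grade it by $j-i$.

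Let $j_i$ be the least $j$ with $x_i\le y_j$, so that $j_0\le j_1\le j_0+2$. There is one basis vector with $i=0$ in each degree $\ge j_0$, and one with $i=1$ in each degree $\ge j_1-1$. The differential is nonzero on every basis vector and $d^2=0$, so it has rank one on every nonzero term. Hence there is cohomology exactly when the lowest term has dimension two, that is when $j_1=j_0+1$.

On the other hand $\delta(x_i,y_0)-\delta(x_i,y_1)=\lceil j_i/2\rceil-\lfloor j_i/2\rfloor$ is the parity of $j_i$. So $j_1=j_0+1$ is equivalent to $\eps_a(y_0)\ne\eps_a(y_1)$.
\end{proof}

\subsection{Common multiples}
Write $\up x=\{y:y\ge x\}$ and $\dn x=\{y:y\le x\}$. An upward closed set is \emph{finitely generated} if it is a finite union of sets $\up x$.

\begin{proposition}\label{aligned}
For all $x,x'\in\Pi$ the set $U=\up x\cap\up x'$ is finitely generated.
\end{proposition}
\begin{proof}
Choose a path from $\pi(x)$ to $\pi(x')$, and let $R$ be the set of vertices on the backward rays of its arrows. The function $f=\delta(x',\cdot)-\delta(x,\cdot)$ is a constant plus the sum of the $\eps_a$ along this path. By lemma \ref{sector} it has the same value at both ends of any arrow whose head is not in $R$.

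Let $y\in U$, and suppose that $f(y)\le0$. Follow a path from $x$ to $y$ backwards, starting at $y$, and stop at the first element $w$ that lies over $R$ or equals $x$. Then $f(w)=f(y)$, so $\delta(x',w)\le\delta(x,w)\le 0$ and $w\in U$. If $f(y)>0$ we use a path from $x'$ instead. Thus $U$ is generated by $U\cap(\pi^{-1}R\cup\{x,x'\})$.

Opposite paths are minimal. Hence $R$ is a finite union of sequences $\pi(w_0),\pi(w_1),\dots$ with $w_k\le w_{k+1}$ and $\delta(w_0,w_k)=0$. If $x\le\ell^nw_k$, the triangle inequality gives $n\ge-\delta(w_0,x)$. The map $(n,k)\mapsto\ell^nw_k$ is increasing in both variables. By Dickson's lemma, finitely many of the elements $\ell^nw_k\in U$ lie below all the others.
\end{proof}

For an upward closed set $U$, let $K[U]$ be the $A_K$-module whose value at $y$ is free on $\{\gamma\in\Gamma:y\in\gamma U\}$. The modules $K[\up x]$ are the vertex projectives.

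\begin{corollary}\label{fpinf}
For all $x_1,\dots,x_k\in\Pi$ the module $K[\up x_1\cap\dots\cap\up x_k]$ is of type $FP_\infty$.
\end{corollary}
\begin{proof}
By proposition \ref{aligned}, finitely generated sets are closed under intersection. We show that $K[U]$ is of type $FP_n$ for all such $U$, by induction on $n$ and then on the number of generators. If $U=U_1\cup U_2$, where both parts have fewer generators, use the exact sequence
\[
0\to K[U_1\cap U_2]\to K[U_1]\oplus K[U_2]\to K[U]\to 0.
\]
Its first term is of type $FP_{n-1}$ and its middle term is of type $FP_n$.
\end{proof}

\subsection{Taut curves}
In this subsection $\Sigma$ has genus at least $2$.

\begin{definition}
Let $c\subset\Sigma$ be a noncontractible simple closed curve that is transverse to the strands and avoids their crossings. We call $c$ \emph{taut} if in the universal cover each lift of $c$ meets each strand at most once.
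\end{definition}

Let $e$ be a lift of a taut curve. It passes through the regions of a sequence of vertices $v_i$, $i\in\Z$. Between $v_i$ and $v_{i+1}$ it crosses a face region along an arc $\alpha_i$, whose ends lie on strands $W_i$ and $W_i'$. These strands separate $v_i$ from $v_{i+1}$. Following the boundaries of the faces, we choose $z_i\in\Pi$ over $v_i$ with $z_i<z_{i+1}<\ell z_i$. Put
\[
\Pi_e=\{\ell^nz_i: n,i\in\Z\}.
\]

\begin{proposition}\label{taut}
With this notation the following hold.
\begin{enumerate}
\item The map $\ell^nz_i\mapsto(n+i,n)$ is an isomorphism from $\Pi_e$ to $\Z^2$ with the product order.
\item There is a constant $D$ with the following property. For each $y\in\Pi$ there is a $j$ such that every element of $\dn y\cap\Pi_e$ lies below an element $\ell^nz_i\le y$ with $|i-j|\le D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eps_i=\eps_{z_i,z_{i+1}}$ and $\beta_i=W_i\cup W_i'\cup\alpha_i$. We claim that $\eps_i$ takes the same value at two vertices that can be joined by a curve avoiding $\beta_i$.

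For an arrow $a$, the two half strands that end at its midpoint form a locally finite cycle $\rho_a$ modulo $2$. By lemma \ref{sector}, the change of $\eps_a$ along a curve between two vertices is its intersection number with $\rho_a$, modulo $2$. If $z_{i+1}=a_k\cdots a_1z_i$ along the face, then $\eps_i=\sum_m\eps_{a_m}$. In $\sum_m\rho_{a_m}$ the strand that runs from $a_m$ to $a_{m+1}$ cancels, except for its segment between these two arrows. What remains is half of $W_i$, half of $W_i'$, and an arc in the boundary of the face region. We can move this arc to $\alpha_i$ across the face region, which contains no vertex. This proves the claim.

(1) We have $\eps_i(z_i)=1$ and $\eps_i(z_{i+1})=0$. Since $c$ is taut, $e$ meets $\beta_i$ only in $\alpha_i$. So $\eps_i(z_j)$ is $1$ for $j\le i$ and $0$ for $j>i$. Summing over $i$ gives $\delta(z_i,z_j)=\max(0,i-j)$, which is the assertion.

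(2) Fix a hyperbolic metric on $\Sigma$, and let $\mathrm{pr}$ be the orthogonal projection to the geodesic with the same ends as $e$. Every strand is periodic, so it stays near the axis of a deck transformation. If the axis of $W_i$ or $W_i'$ shared an end with $e$, the two deck transformations would have a common power, and the strand would meet $e$ infinitely often. Hence $\mathrm{pr}(\beta_i)$ is bounded. By periodicity it lies within a distance of $\mathrm{pr}(v_i)$ that does not depend on $i$.

Join $\pi(y)$ to its projection by a geodesic, and continue along a segment of bounded length to some $v_j$. This curve projects into a uniformly bounded neighbourhood of $\mathrm{pr}(v_j)$. So it avoids $\beta_i$ whenever $|i-j|\ge D$, for a constant $D$ independent of $y$. By the claim, $\eps_i(y)=0$ for $i\le j-D$ and $\eps_i(y)=1$ for $i\ge j+D$.

The largest element over $v_i$ below $y$ is $t_i=\ell^{-\delta(z_i,y)}z_i$. We have $t_i\le t_{i+1}$ if $\eps_i(y)=0$, and $t_{i+1}\le t_i$ if $\eps_i(y)=1$. So every $t_i$ lies below one with $|i-j|\le D$.
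\end{proof}

\section{Folding along a tree}

The set $\dn y\cap\Pi_e$ need not have a largest element. This is the failure of flatness mentioned in the introduction. We repair it by allowing finite sets of elements. In this section $X$ is any partially ordered set with a free action of a torsion free group $\Delta$.

\subsection{Antichains}
Let $\cD(X)$ be the set of nonempty finite antichains in $X$. We put $I\le J$ if every element of $I$ lies below an element of $J$. The singletons form a copy of $X$, and $\Delta$ acts freely on $\cD(X)$.

A \emph{module} on an invariant subset of $\cD(X)$ is an equivariant functor to $K$-modules. For $I\in\cD(X)$, let $P_I$ be the module whose value at $J$ is free on $\{\gamma\in\Delta:\gamma I\le J\}$. It is projective on every invariant subset that contains $I$. A module on $\cD(X)$ is \emph{finitely presented} if it is the cokernel of a map between finite sums of modules $P_I$.

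\subsection{Tree decompositions}
Let $\Delta$ act on a tree $T$ with finitely many orbits, preserving an orientation of the edges. We use $v,w$ for vertices of $T$, $e$ for edges, and $\sigma$ for either.

\begin{definition}
A \emph{tree decomposition} of $X$ is an equivariant family of subsets $X_\sigma$, with $X_e\subset X_v$ whenever $v$ is an end of $e$, such that
\begin{itemize}
\item[(T1)] if $e$ separates $v$ from $w$, and $x\le y$ with $x\in X_v$ and $y\in X_w$, then $x\le z\le y$ for some $z\in X_e$;
\item[(T2)] for all $y\in X$ and all $\sigma$, the set $\dn y\cap X_\sigma$ has a nonempty finite cofinal subset.
\end{itemize}
\end{definition}

Write $\cD_\sigma=\cD(X_\sigma)$. Modules on $\cD_\sigma$ are equivariant for the stabilizer $\Delta_\sigma$. By (T2), for each $J\in\cD(X)$ there is a largest element $g_\sigma J$ of $\cD_\sigma$ below $J$. By (T1),
\begin{equation}\label{gate}
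g_vJ=g_eJ\quad\text{if $J\in\cD_w$ and $e$ is the first edge on the path from $v$ to $w$.}
\end{equation}
A module $N$ on $\cD_\sigma$ \emph{induces} the module
\[
J\mapsto\bigoplus_{\gamma\in\Delta/\Delta_\sigma}N(g_\sigma\gamma^{-1}J)
\]
on $\cD(X)$. Induction is exact. It sends $P_I$ to $P_I$, because $I\le g_\sigma J$ is equivalent to $I\le J$ for $I\in\cD_\sigma$.

\begin{proposition}\label{fold}
Let $S\subset\bigcup_v\cD_v$ be invariant. Suppose that for each edge $e$, every finitely presented module on $\cD_e$ restricts to a Noetherian module on $g_e(S)$. Let $M$ be a module on $\cD(X)$ with a finite presentation by modules $P_I$ with $I\in\bigcup_v\cD_v$.

Then there is an equivariant family of finitely presented modules $M_\sigma$ on the $\cD_\sigma$ and a sequence of modules
\begin{equation}\label{mv}
0\to\bigoplus_eM_e(g_eJ)\to\bigoplus_vM_v(g_vJ)\to M(J)\to0
\end{equation}
that is exact for all $J\in S$.
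\end{proposition}
\begin{proof}
By a \emph{system} we mean an equivariant family of finitely presented modules $M_\sigma$ with maps $M_e\to M_v|_{\cD_e}$ for both ends $v$ of each edge $e$. The differences of these maps define the first arrow in \eqref{mv}. We call its cokernel the cokernel of the system. All modifications below are made equivariantly.

\emph{Step 1: $M$ is the cokernel of a system.} Put each generator of $M$ as a free generator in a suitable $M_v$, and start with $M_e=0$. A relation lives at some $J\in\cD_w$, and it is a finite sum of classes of elements $m\in M_v(g_vJ)$.

Suppose that $v\ne w$, and let $e=vv'$ be the first edge towards $w$. By \eqref{gate}, $I=g_vJ$ lies in $\cD_e$. Add a free generator at $I$ to $M_{v'}$. Also add a free generator at $I$ to $M_e$, and map it to $m$ on one side and to the new generator on the other. The cokernel does not change, and the class of $m$ is now represented at $v'$. After finitely many such moves the relation is represented in $M_w(J)$, and we divide it out there. We do this for each of the finitely many relations.

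\emph{Step 2: folding.} The kernel of $M_e\to M$, restricted to $g_e(S)$, is finitely generated by hypothesis. Divide $M_e$ by a finite set of generators of this kernel, and divide the adjacent modules $M_v$ by their images. There are finitely many orbits of edges, so we again obtain a system. Its cokernel is still $M$, since we only divided by elements that vanish in $M$. Now $M_e(I)\to M(I)$ is injective for $I\in g_e(S)$. Hence so is $M_e(I)\to M_v(I)$ for both ends $v$ of $e$.

\emph{Step 3: exactness on the left.} Let $J\in S\cap\cD_w$, and let $(m_e)$ be a nonzero element of $\bigoplus_eM_e(g_eJ)$. Among the edges with $m_e\ne0$ choose one at maximal distance from $w$, and let $v$ be its far end. Then $g_vJ=g_eJ$ by \eqref{gate}. The component of the image at $v$ comes from $m_e$ alone, so it is nonzero by step 2.
\end{proof}

\section{Coherence of the Jacobi algebra}

We apply proposition \ref{fold} twice: first to surfaces with boundary, and then to the closed surface.

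\subsection{Surfaces with boundary}

\begin{lemma}\label{free}
Let $\Delta\subset\Gamma$ be a subgroup containing $\ell$ such that $\Delta/\langle\ell\rangle$ is free of finite rank. Let $X\subset\Pi$ be a nonempty finite union of $\Delta$-orbits whose order is generated by finitely many orbits of relations. Let $S\subset\cD(X)$ be a finite union of orbits.

Then the restriction to $S$ of any finitely presented module $N$ on $\cD(X)$ has a resolution by finite sums of modules $P_I|_S$ with $I\in\cD(X)$.
\end{lemma}
\begin{proof}
Let $T$ be the Cayley tree of $\Delta/\langle\ell\rangle$, and choose an equivariant map $\rho$ from $X$ to the vertices of $T$. Choose $R\ge1$ so large that the following sets have images of diameter at most $R$: the pairs in the generating relations, the antichains in $S$, and the antichains in a presentation of $N$. Let $X_v$ be the preimage of the ball of radius $R$ around $v$. For an edge $e=vv'$ put $X_e=X_v\cap X_{v'}$.

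Each $X_\sigma$ is a nonempty finite union of fibres of $\pi$, which gives (T2). To check (T1), let $x\le y$ be as in that condition. If $\rho(x)$ is on the same side of $e$ as $w$, then $x\in X_e$. If $\rho(y)$ is on the same side as $v$, then $y\in X_e$. Otherwise a chain of generating relations from $x$ to $y$ has a step that crosses $e$, and the ends of this step lie in $X_e$.

The stabilizer of $\sigma$ is $\langle\ell\rangle$. It has finitely many orbits on $\cD_\sigma$, because an element of $\Pi$ is incomparable with only finitely many elements of a given fibre. Each $P_I(J)$ with $I,J\in\cD_\sigma$ is free of rank one over $K[\ell]$. So finitely presented modules on $\cD_\sigma$ are Noetherian, and they have resolutions by finite sums of modules $P_I$.

Now apply proposition \ref{fold} with the set $S'=\bigcup_v\cD_v$. It presents $N|_{S'}$ as the cokernel of an injection between induced modules. Both have resolutions by finite sums of modules $P_I$ with $I\in S'$, and these are projective on $S'$. The mapping cone resolves $N|_{S'}$, and we restrict it to $S\subset S'$.
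\end{proof}

\subsection{Cutting along a taut curve}

\begin{proposition}\label{tautcase}
If $\Sigma$ has genus at least $2$ and contains a taut curve $c$, then $A_K$ is left coherent.
\end{proposition}
\begin{proof}
Let $T$ be the tree whose edges are the lifts of $c$ and whose vertices are the closures of the components of their complement. Let $\Pi_\sigma$ be the preimage under $\pi$ of the set of vertices whose regions meet $\sigma$. For an edge this is the set in proposition \ref{taut}.

A path in $\tilde Q$ runs through vertex regions and crossings of strands. So it can pass from one side of $e$ to the other only through a vertex whose region meets $e$. This gives (T1). Condition (T2) holds for edges by proposition \ref{taut}(2), and it then holds for vertices by (T1).

The stabilizer $\Gamma_e$ is generated by $\ell$ and an element $u$ with $uz_i=z_{i+p}$, where $p$ is the period of $e$. The elements $u$ and $u'=\ell^pu^{-1}$ act on $\Pi_e\cong\Z^2$ as the translations by $(p,0)$ and $(0,p)$. They are central in $\Gamma_e$, and $J\le uJ$ and $J\le u'J$ for all $J\in\cD_e$. So $K[u,u']$ acts naturally on every module on an invariant subset of $\cD_e$.

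For $I,J\in\cD_e$ the set $\{\gamma\in\Gamma_e:\gamma I\le J\}$ is bounded above in $\Z^2$. Hence $P_I(J)$ is finitely generated over $K[u,u']$. By proposition \ref{taut}(2), $g_e(\Pi)$ consists of finitely many $\Gamma_e$-orbits. So the Noetherian hypothesis of proposition \ref{fold} holds for $S=\Pi$.

Let $M$ be a finitely presented $A_K$-module, and extend it to $\cD(\Pi)$ by using the same presentation. Proposition \ref{fold} gives an exact sequence \eqref{mv} of $A_K$-modules. It remains to show that the $A_K$-module induced from each $M_\sigma$ is of type $FP_\infty$.

We check the hypotheses of lemma \ref{free} for $X=\Pi_\sigma$, $\Delta=\Gamma_\sigma$ and $S=g_\sigma(\Pi)$. For edges they follow from what we have just said. For a vertex $v$, the group $\Gamma_v/\langle\ell\rangle$ is the fundamental group of a compact surface with nonempty boundary, and $\Gamma_v$ has finitely many orbits on $\Pi_v$. By \eqref{gate}, $g_v(\Pi)$ lies in the union of $\Pi_v$ and the sets $g_e(\Pi)$ for the edges $e$ at $v$, so it also has finitely many orbits. Finally, when a path leaves $\Pi_v$ and returns, it does so through one and the same $\Pi_e$. By proposition \ref{taut}(1) we can replace this excursion by unit steps in $\Pi_e\cong\Z^2$. So the order on $\Pi_v$ is generated by arrows and such unit steps, and these form finitely many orbits.

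Inducing the resolution of lemma \ref{free} gives a resolution of the induced $A_K$-module by finite sums of modules
\[
P_I|_\Pi=K\Big[\bigcap_{x\in I}\up x\Big].
\]
These are of type $FP_\infty$ by corollary \ref{fpinf}. Hence so is the induced module, and so is $M$.
\end{proof}

\subsection{Mutation}
Consider a vertex of $Q$ without loops that has two incoming and two outgoing arrows. The \emph{mutation} $Q'$ of $Q$ at this vertex is constructed as follows. Replace each of the four paths of length two through the vertex by a new arrow, which shortens the faces at the vertex. Reverse the four old arrows, which creates four triangles. Finally remove each face of length two by deleting its arrows. This is the spider move of \cite{GK}. It is an involution, and it preserves consistency (see the appendix).

\begin{lemma}\label{mutation}
If $A_K$ is left coherent, so is $\Jac(Q')\otimes K$.
\end{lemma}
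\begin{proof}
Let $y\in\Pi$ lie over the mutated vertex, with arrows $a,c\to y\to b,d$ in $\Pi$. Put $\Pi^\circ=\Pi\setminus\Gamma y$. The path order of $Q'$ is $\Pi'=\Pi^\circ\cup\Gamma y'$, with arrows $b,d\to y'\to\ell a,\ell c$. The two orders agree on $\Pi^\circ$. Indeed, a passage through $y$ is a new arrow, and a passage through $y'$ equals the rest of an old face. Theorem \ref{davison}(2), for left modules over $Q$ and right modules over $Q'$, gives
\begin{equation}\label{square}
\up b\cap\up d=\up\ell a\cup\up\ell c\ \text{ in }\Pi,\qquad \dn\ell a\cap\dn\ell c=\dn y'\ \text{ in }\Pi'.
\end{equation}

Let $\phi'$ be a map between finite sums of vertex projectives for $Q'$, with kernel $L'$. Replace the projective at $x\in\Pi^\circ$ by the $A_K$-module $K[\up x]$, and the projective at $y'$ by $K[\up b\cap\up d]$. Relations in $\Pi'$ give reverse inclusions of these upward closed sets. So $\phi'$ defines a map $\phi$ of finitely presented $A_K$-modules. By the first identity in \eqref{square}, $\phi$ and $\phi'$ agree on $\Pi^\circ$.

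The kernel $L$ of $\phi$ is finitely presented by hypothesis. Take finitely many generators of $L$, and replace those at $y$ by their images at $b$ and $d$. The resulting elements generate $L'$ at all points of $\Pi^\circ$. By the second identity in \eqref{square}, $L'(y')$ is the kernel of the last map in the complex
\[
L(y)\to L(b)\oplus L(d)\to L(\ell a)\oplus L(\ell c)\to L(\ell y).
\]
This complex is the resolution of the simple right module $S$ at the mutated vertex, tensored with $L$. So $L'(y')$ modulo the images of $L'(b)$ and $L'(d)$ is $\mathrm{Tor}^A_1(S,L)$. This is finitely generated over $K$, because $L$ is finitely presented. Hence $L'$ is finitely generated.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be a zigzag consistent dimer model and $K$ a commutative Noetherian $\C$-algebra. Then $\Jac(Q)\otimes K$ is left and right coherent.
\end{theorem}
\begin{proof}
On a torus, $\Jac(Q)$ is a finite module over a finitely generated commutative algebra \cite{Bro,Cons}, so $\Jac(Q)\otimes K$ is Noetherian.

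In higher genus, proposition \ref{straight} shows that a finite cover of $Q$ can be mutated into a dimer with a taut curve. Left coherence follows from proposition \ref{tautcase} and lemmas \ref{mutation} and \ref{cover}. Right coherence is left coherence for the opposite dimer.
\end{proof}

\section{Recovering the geometry}

For a coherent ring $B$, we write $\fp B$ for the abelian category of finitely presented modules. Matrix factorizations have finitely generated projective components. The following equivalence is due to Buchweitz and Orlov in the commutative case \cite{Buc,Orl}; see \cite{Che} for Noetherian rings.

\begin{corollary}
Let $A$ be the Jacobi algebra of a consistent dimer $Q$. Then $B=A/(\ell)$ is coherent, and taking cokernels gives an equivalence
\[
\mathtt{H}^0\MF(A,\ell)\cong \mathtt{D}^b(\fp B)/\Perf B.
\]
If $Q$ has a perfect matching, this category of singularities contains the derived wrapped Fukaya category of the mirror punctured surface as a full subcategory.
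\end{corollary}
\begin{proof}
The finitely presented $B$-modules are the finitely presented $A$-modules killed by $\ell$, so $B$ is coherent. The element $\ell$ is central and is not a zero divisor. Hence the cokernel functor identifies $\mathtt{H}^0\MF(A,\ell)$ with the category of $N\in\fp B$ with $\mathrm{pd}_AN\le1$, modulo projective $B$-modules.

Reducing a factorization modulo $\ell$ gives a $2$-periodic exact complex of projective $B$-modules whose dual is exact. Buchweitz's argument then shows that the functor is fully faithful. That argument uses only that $\fp B$ is abelian with enough projectives.

Every object of the quotient is a shift of a module $N$, and hence a shift of its second syzygy over $B$. We have $\mathrm{pd}_AN\le3$ and $\mathrm{pd}_A\Omega_BN\le\max(1,\mathrm{pd}_AN-1)$. So the second syzygy is the cokernel of a factorization. The last statement now follows from the main theorem of \cite{Boc}.
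\end{proof}

A \emph{perfect matching} is a set of arrows that contains exactly one arrow of each face. It defines a grading on $A$ in which its arrows have degree $1$ and all other arrows have degree $0$. The algebra $A_0$ is finite dimensional exactly when the matching meets every oriented cycle. In that case let $\qgr A$ be the category of finitely presented graded modules modulo the finite dimensional ones.

\begin{corollary}\label{proj}
Suppose that a consistent dimer has a perfect matching that meets every oriented cycle. Then $A_0$ is a $2$-representation infinite algebra whose $3$-preprojective algebra is graded coherent. The category $\qgr A$ is abelian, and
\[
\mathtt{D}^b(\qgr A)\cong\mathtt{D}^b(\fp A_0).
\]
\end{corollary}
\begin{proof}
The potential has degree $1$, so $A$ is bimodule $3$-Calabi-Yau of Gorenstein parameter $1$. For such an algebra with $A_0$ finite dimensional, $A_0$ is $2$-representation infinite and $A$ is its $3$-preprojective algebra \cite{AIR}. Theorem \ref{main} implies that $A$ is graded coherent. Under this hypothesis the derived equivalence is proved in \cite{MM}.
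\end{proof}

We can regard $\qgr A$ as the category of coherent sheaves on a noncommutative projective surface with anticanonical section $\ell$. The complement of the divisor $\ell=0$ is described by the degree zero part of $A[\ell^{-1}]$, which is Morita equivalent to $\C\pi_1(\Sigma)$. For a torus this is the open orbit of a toric surface.

\begin{example}
Take the McKay quiver of $\frac13(1,1,1)$ on the torus. It has vertices $0,1,2$, nine arrows and six triangles. For $g\ge1$, let $Q_g$ be its preimage in a cyclic cover of degree $g$ that is totally branched over $0$ and $2$ and unbranched elsewhere. This is a dimer with $g+2$ vertices on a surface of genus $g$. It is consistent, because its rays map to rays of the original dimer.

The $3g$ arrows from $2$ to $0$ form a perfect matching that meets every oriented cycle. The algebra $A_0$ has a source, a sink and $g$ middle vertices. Each middle vertex has three incoming and three outgoing arrows, and there are $3g$ binomial relations.

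For $g=1$, corollary \ref{proj} is Beilinson's description of the derived category of $\mathbb{P}^2$. For $g\ge2$ it gives a noncommutative projective surface with a full strong exceptional collection of length $g+2$, which compactifies the group algebra of a genus $g$ surface group.
\end{example}

\appendix
\section{Straightening a curve}

\subsection{Triple diagrams}
We use the correspondence between dimers and triple diagrams \cite{Thu,GK}. Triangulate each negative face, and double each diagonal to a positive face of length two. Then shrink each negative face region to a triple crossing of strands. Reversing these steps recovers the dimer.

Thurston's $2\leftrightarrow2$ move is performed at a region with two corners. If this region is a positive face, the move only changes the triangulation. If it is a vertex region, the move is the mutation at that vertex. None of these operations creates closed strands, self-crossings or parallel bigons in the universal cover (\cite[Lemma 15]{Thu}, \cite[Theorem 13.2]{Pos}). So they preserve consistency.

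We need the following fact, which combines \cite[Theorem 7 and Lemma 12]{Thu}. The moves in that lemma that remove crossings or loops cannot occur, because the diagram is minimal.

\begin{theorem}[Thurston]\label{thurston}
Consider a triple diagram in a disc, without closed strands, self-crossings or parallel bigons. Let $I$ be a boundary interval between the two ends of a strand $S$, such that no other strand has both ends in $I$. Then after $2\leftrightarrow2$ moves $S$ runs parallel to $I$, crossing only the strands that end in $I$. It crosses these in consecutive pairs at triple points.
\end{theorem}

Afterwards we can push $I$ across $S$. This removes the two ends of $S$ from the boundary, and it interchanges the other points of $I$ in consecutive pairs.

\subsection{Existence of taut curves}
The argument below adapts the use of theorem \ref{thurston} on the torus in \cite{GK,GG}.

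\begin{proposition}\label{straight}
Every consistent dimer of genus at least $2$ has a finite cover that can be mutated into a dimer with a taut curve.
\end{proposition}
\begin{proof}
Pass to a triple diagram and fix a hyperbolic metric. Choose a deck transformation $t$ whose axis crosses the axis of some strand but is not itself the axis of a strand. Let $\tilde c$ be a $t$-invariant line near this axis, transverse to the diagram. Every strand meets $\tilde c$ finitely often, and the strands that meet it fall into finitely many orbits under $t$. So there are an invariant strip $\tilde C$ around $\tilde c$ of bounded width and a number $R$ such that
\begin{itemize}
\item[(a)] the part of a strand between two of its points on $\tilde c$ lies in the interior of $\tilde C$;
\item[(b)] between two such points, $\tilde c$ has at most $R$ intersection points with the diagram.
\end{itemize}

Fix $N>R+2$. By Scott's theorem \cite{Sco}, a compact subset of the cover belonging to a finitely generated subgroup of a surface group embeds in some intermediate finite cover. So there is a finite cover of $\Sigma$ in which the annulus $C=\tilde C/\langle t^N\rangle$ embeds. Let $c\subset C$ be the image of $\tilde c$. Some strand meets $\tilde c$ an odd number of times, and so do its translates under $t$. The changes below preserve these parities, so $c$ will always meet the diagram at least $N$ times.

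Suppose that some strand meets $\tilde c$ twice. Among the pieces of strands that meet $\tilde c$ exactly in their two ends, choose a piece $S$ whose interval $I\subset\tilde c$ is minimal. By (a), $S$ lies over one half $C^+$ of the annulus. By (b), $I$ maps injectively onto a proper part of $c$. Choose an arc $\tau$ across $C^+$ that starts outside this part. Cutting $C^+$ along $\tau$ gives a disc, to which theorem \ref{thurston} applies.

If a strand of this disc has both ends on the same copy of $\tau$, choose an innermost one, apply theorem \ref{thurston} and push $\tau$ across it. This lowers the number of intersections with $\tau$ and changes nothing on $c$. So we may assume that there is no such strand. Then every piece of a strand over $C^+$ crosses the lifts of $\tau$ monotonically. The ends of $S$ lie between two consecutive lifts, so $S$ crosses none of them and lies in the disc. Apply theorem \ref{thurston} to $S$ and push $c$ across it. The number of intersections of $c$ with the diagram drops by two.

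Property (a) is preserved, since all changes take place inside $C$ and no piece of a strand acquires a new intersection with $c$. To check (b), take two remaining points of one strand. If they lie in the same translate of $I$, fewer than $R$ points lie between them. Otherwise, whenever one of them lies in a translate of $I$, the interchange adds at most one point between them, while an end of that translate disappears from between them. So (b) is preserved too.

After finitely many steps no strand meets $\tilde c$ twice. We now return from the triple diagram to the dimer. If $c$ passes through a face of length two, it enters and leaves by different sides, and it crosses the same two strands once this face is removed. Hence $c$ is taut.
\end{proof}

\end{document}
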